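\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\var}{var}

\begin{document}

\title{Points of period at most two in plane continua of Wada type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{54H25, 54F15, 37B45, 37C25}
\keywords{plane fixed point problem, Lakes of Wada, planar embeddings, periodic points}

\begin{abstract}
Let $M$ be a non-separating plane continuum in which every external ray that does not land runs down an unbranched canal accumulating on its own banks, as happens for the Lakes of Wada. We prove that every continuous map $M\to M$ has a point of period one or two. Nothing is assumed about how the map extends to the plane. If only one ray fails to land, then every homeomorphism of $M$ has a fixed point.
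\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A continuum can often be placed in the plane in many ways, and its self-maps need not respect the chosen one. Unimodal inverse limit spaces show this clearly. Anu\v{s}i\'c, Bruin \& \v{C}in\v{c} \cite{ABC} embedded each of them so that a prescribed point is accessible, a result which now holds for all chainable continua \cite{AAH}. For tent maps, Anu\v{s}i\'c \& \v{C}in\v{c} \cite{AC} proved that among the embeddings of \cite{ABC} only the two standard ones allow the shift to be extended to a homeomorphism of the plane.

A principal reason for studying such embeddings, see \cite{AC}, is the plane fixed point problem:
\begin{quote}
Does every continuous map of a non-separating plane continuum $M$ into itself have a fixed point?
\end{quote}
The known positive answers are of two kinds. In the first, the map is assumed to respect the embedding. Cartwright \& Littlewood \cite{CL} and Bell \cite{Bell78} treated maps which extend to plane homeomorphisms. Blokh, Fokkink, Mayer, Oversteegen \& Tymchatyn \cite{BFMOT} found fixed points for positively oriented maps of the plane, and hence points of period at most two for all oriented maps; see also \cite{BO}. In the second kind, the map is arbitrary and $M$ is restricted. Examples are the theorems of Hagopian \cite{Ha} for arcwise connected continua and of Minc \cite{Mi90} for weakly chainable continua. Planarity cannot be omitted: Bellamy \cite{Be} constructed a tree-like continuum without the fixed point property, and Minc \cite{Mi96} one with a homeomorphism without periodic points. As far as we know, it is open whether every self-map of a non-separating plane continuum has a periodic point.

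Bell \cite{Bell67}, Sieklucki \cite{Si} and Iliadis \cite{Il} showed where a counterexample has to be sought. A minimal one has an indecomposable boundary, on all of which some external ray accumulates. This ray runs down a narrowing channel, called an \emph{outchannel} in \cite{BFMOT}, whose crosscuts are pushed outwards by the map. The model for such a channel is Yoneyama's Lakes of Wada \cite{Yo}, and Brechner \& Mayer \cite{BM} studied dense channels for this reason. In this paper we treat arbitrary continuous maps on continua whose channels look like those of the model.

We identify the plane with $\C$. \emph{External rays} are the images of radial lines under a Riemann map from $\{|\zeta|>1\}$ onto $U:=\C\setminus M$. A ray \emph{lands} if it converges to a point of $M$.

\begin{definition}\label{def:canal}
A \emph{canal} of $M$ is a continuous map $h\colon[0,\infty)\times[-1,1]\to\C$ such that
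\begin{itemize}
\item[(a)] $h$ maps $[0,\infty)\times(-1,1)$ injectively into $U$;
\item[(b)] the \emph{banks} $\ell^\pm(t):=h(t,\pm1)$ lie in $M$;
\item[(c)] the crosscuts $Q_t:=h(\{t\}\times(-1,1))$ satisfy $\diam Q_t\to0$ as $t\to\infty$.
\end{itemize}
Its \emph{axis} is $r(t):=h(t,0)$, and we write $E_t:=h((t,\infty)\times(-1,1))$. We call $h$ a \emph{Wada canal} if $r(t)$ accumulates, as $t\to\infty$, at every point of both banks.
\end{definition}

\begin{definition}\label{def:wada}
A non-separating plane continuum $M$ is \emph{of Wada type} if every external ray which does not land runs down a Wada canal, that is, has a tail in $E_t$ for every $t$.
\end{definition}

The number of canals is not restricted and $M$ may have interior. The class contains the classical Lakes of Wada and the Plykin attractor, with their bounded complementary domains filled in.

\begin{theorem}\label{thm:main}
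Let $M$ be of Wada type. Then every continuous map $f\colon M\to M$ has a point $x$ with $f^2(x)=x$.
\end{theorem}

\begin{theorem}\label{thm:homeo}
Let $M$ be of Wada type, and assume that at most one external ray does not land. Then every homeomorphism of $M$ has a fixed point, whether or not it extends to the plane.
\end{theorem}

These results do not settle the plane fixed point problem. The channel of a hypothetical counterexample may have infinitely many long side branches, which Definition~\ref{def:canal} excludes. Moreover, Theorem~\ref{thm:main} allows an orbit of period two in place of a fixed point.

The proof uses Bell's \emph{variation}, an integer attached to a map and a channel, see \cite{BFMOT}. A map without fixed points has non-zero variation on some channel, and it never has positive variation on a Wada canal. If $f$ respects the embedding, then passing to $f^2$ squares the variation, and these two facts contradict each other. An arbitrary map, however, may send the banks of a canal to inaccessible parts of $M$. The variation of $f^2$ then receives contributions from all other gaps crossed by the image of a crosscut. Our main work is to show that these contributions vanish. A canal with non-zero variation cannot follow a shifted copy of itself (Proposition~\ref{prop:loop}), and no path in the rest of $U$ can follow it (Proposition~\ref{prop:parallel}).

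Section~\ref{sec:prelim} introduces winding numbers and the variation. In Section~\ref{sec:variation} we adapt the basic facts about outchannels to our setting. The two propositions just mentioned are proved in Section~\ref{sec:paths}, and the theorems in Section~\ref{sec:periodic}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $M$ is a non-degenerate non-separating plane continuum. We extend each map $M\to M$ to a continuous map of $\C$ in an arbitrary way. The open disc with centre $z$ and radius $\eta$ is denoted by $B(z,\eta)$.

A \emph{track} is a continuous function $t\colon[0,\infty)\to[0,\infty)$ which tends to $\infty$; it need not be monotone. For paths $x,y\colon[0,\infty)\to\C$ we write $x\approx y$ if $|x(u)-y(u)|\to0$ as $u\to\infty$. We often write $r(t)$ for $r\circ t$. To \emph{reparametrize} means to compose all paths and tracks under discussion with one track. This preserves inequalities and the relation $\approx$, and it allows us to discard an initial segment.

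\begin{lemma}\label{lem:cross}
Let $\varphi_0<\varphi_1$ be continuous functions on an interval $J$, let $S:=\{(u,s):u\in J,\ \varphi_0(u)\le s\le\varphi_1(u)\}$, and let $Z\subset S$ be closed. Say that $Z$ \emph{separates} if it misses the graphs of $\varphi_0$ and $\varphi_1$, and some locally constant function on $S\setminus Z$ takes different values on these graphs.
\begin{itemize}
\item[(a)] If $J$ is compact and $Z$ separates, then $Z$ contains a continuum meeting both vertical sides of $S$.
\item[(b)] Let $J=[0,\infty)$ and let $K\subset S$ be compact. If connected subsets of $Z$ meeting $K$ reach arbitrarily large values of $u$, then every neighbourhood of $Z$ contains a path $(u,s)$ starting in $K$ such that $u$ is a track.
\item[(c)] If $J=[0,\infty)$ and $Z$ separates, then every neighbourhood of $Z$ contains a path $(u,s)$ such that $u$ is a track and $u(0)=0$.
\end{itemize}
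\end{lemma}

\begin{proof}
Part (a) is the usual crossing property of a square. For (b), cover $Z$ by a locally finite family of bounded, path connected, relatively open subsets of the given neighbourhood. By K\"onig's lemma there is an infinite sequence of distinct members, each meeting the next, of which the first meets $K$. A path running through them in turn is as required. Part (c) follows from (a) and (b).
\end{proof}

\begin{lemma}\label{lem:order}
Let $\alpha<\beta$ and $t$ be tracks. If eventually $t(\alpha)\ne t(\beta)$, then eventually $t(\alpha)<t(\beta)$.
\end{lemma}

\begin{proof}
Otherwise $t(\alpha(v))>t(\beta(v))$ for all $v\ge v_0$. Let $m:=\max_{[0,v_0]}\beta$. Every $u>m$ equals $\beta(v)$ for some $v>v_0$, and replacing $u$ by $\alpha(v)$ decreases $u$ and increases $t(u)$. If we start from $u_0$, the decrements are bounded away from zero, because $\{v:\beta(v)\le u_0\}$ is compact. So we reach $[0,m]$ in finitely many steps. Thus $t(u_0)\le\max_{[0,m]}t$ for every $u_0$, a contradiction.
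\end{proof}

Next we introduce winding numbers. Arguments are measured in full turns, so they are determined up to an integer. Since $M$ does not separate the plane, every continuous function $M\to\C\setminus\{0\}$ has a continuous argument. For $y\in U$ let $A(x,y)$ be an argument of $y-x$ which is continuous in $x\in M$. It can be continued in $y$ along any path in $U$, and over any simply connected open subset of $U$.

If $x,x'\in M$ and $10|x-x'|<|x-y|$, then $A(x',y)-A(x,y)$ is within $1/50$ of an integer, which we denote by
$$
w(x,x';y).
$$
It does not depend on the choice of $A$ and is locally constant in $(x,x',y)$. It vanishes for large $|y|$. For fixed $y$ it vanishes whenever $|x-x'|$ is small enough. Finally, $w(x,x';y)+w(x',x'';y)=w(x,x'';y)$ when all three terms are defined.

Let $h$ be a canal. The set $E_t$ is open, connected and relatively closed in $U\setminus Q_t$, so it is the bounded one of the two components of $U\setminus Q_t$. Note that if $s$ is continuous and $\dist(r(s),M)\to0$, then $s$ is a track. We always assume that $h$ preserves orientation, so that $\ell^+$ is the left bank.

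\begin{lemma}\label{lem:banks}
Let $y\in U$ with $\dist(y,Q_t)>10\diam Q_t$. Then $w(\ell^-(t),\ell^+(t);y)$ equals $1$ if $y\in E_t$, and $0$ otherwise.
\end{lemma}

\begin{proof}
For $y\in U\setminus Q_t$, subtract from $A(\ell^+(t),y)-A(\ell^-(t),y)$ the change of $\arg(y-z)$ as $z$ runs along $Q_t$ from $\ell^-(t)$ to $\ell^+(t)$. The result is a locally constant integer function of $y$ which vanishes near $\infty$. Like a winding number, it jumps by one across $Q_t$, and with our orientation it increases when $y$ enters $E_t$. For $y$ as in the statement it equals $w(\ell^-(t),\ell^+(t);y)$.
\end{proof}

Fix paths from the two points $h(0,\pm\frac12)$ to $\infty$ in $U\setminus(Q_1\cup E_1)$. For $t_0>1$, the \emph{access} to $z=\ell^\pm(t_0)$ is the path $\gamma$ which runs from $z$ along $Q_{t_0}$ to $h(t_0,\pm\frac12)$, then along $h([0,t_0]\times\{\pm\frac12\})$, and then to $\infty$ along the fixed path. It meets $M$ only in $z$ and misses $r([1,\infty))$.

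Now let $g\colon M\to M$ have no fixed point. On a compact neighbourhood of $M$ we have $|z-g(z)|\ge d$ for some $d>0$, and $z-g(z)$ has a continuous argument $\theta(z)$ there. We keep this meaning of $d$ and $\theta$ for whichever map is being considered. Choose $A$ continuously on $M\times E_0$. For large $t$ and $y\in Q_t$, the number
$$
A(g(\ell^\pm(t)),y)-\theta(y)
$$
is close to an integer $N^\pm$, and by continuity $N^\pm$ depends on neither $t$ nor $y$.

\begin{definition}
The \emph{variation} of $g$ on the canal is
$$
\var(g):=N^+-N^-=w\big(g(\ell^-(t)),g(\ell^+(t));r(t)\big)\qquad(t\text{ large}).
$$
\end{definition}

{\bf Example.} Start with a closed disc and dig finitely many disjoint canals into it from the boundary, always extending them at their tips, so that each of them comes arbitrarily close to every point of the boundary of what is left. The remaining continuum $M$ is of Wada type. Indeed, putting back the closures of the sets $E_t$ gives a locally connected continuum for every $t$, so all rays land except those running down the canals. For the classical Lakes of Wada there is one canal, dug from the sea, and the lakes form the interior of $M$. The Plykin attractor \cite{Pl} gives the same picture, with the two halves of the outer boundary leaf as banks and stable arcs as crosscuts. A map which sends each deep crosscut onto an earlier one has variation $1$ if it preserves the two banks, and $-1$ if it interchanges them.

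\section{Variation on canals}\label{sec:variation}

Proposition~\ref{prop:exist} and Lemma~\ref{lem:sign}(a) below are versions of results of Bell, which are proved in \cite{BFMOT} for minimal counterexamples. We do not assume minimality, so we give the proofs.

\begin{proposition}\label{prop:exist}
Let $M$ be of Wada type, and for each ray that does not land choose a Wada canal which it runs down. If $f\colon M\to M$ has no fixed point, then $\var(f)\ne0$ on one of these canals.
\end{proposition}

\begin{proof}
Let $\Phi$ be the Riemann map, and cover $U$ by the upper half-plane through $(\omega,\rho)\mapsto\Phi(e^{\rho+2\pi i\omega})$. Continue $A$ over this half-plane; it increases by $1$ when $\omega$ does. If the ray $\omega$ lands at $x_\omega$, put
$$
N(\omega):=\lim_{\rho\to0}A\big(f(x_\omega),(\omega,\rho)\big)-\theta(x_\omega).
$$
This is an integer, and $N(\omega+1)=N(\omega)+1$.

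A \emph{bridge} is a path in the half-plane which comes up along a landing ray $\omega$ and goes down along a landing ray $\omega'$. Its \emph{size} is the diameter of its image in $U$. Along a bridge of small size, $A(f(x_\omega),\cdot)-\theta$ stays close to an integer, and likewise for $\omega'$. Hence
\begin{equation}\label{eq:bridge}
N(\omega')-N(\omega)=w(f(x_\omega),f(x_{\omega'});y)\quad\text{for all $y$ on the bridge.}
\end{equation}

We claim that if $\omega<\omega'$ and $N(\omega)\ne N(\omega')$, then there are bridges of arbitrarily small size whose ends lie in $[\omega,\omega']$ and have different values of $N$. Around every real point there are arbitrarily small half-circles whose images have arbitrarily small length, and $\Phi$ has angular limits at their ends \cite[Chapter 2]{Po}. Choose such a half-circle around each point of $(\omega,\omega')$, with its base inside that interval. Choose those around $\omega$ and $\omega'$ so small that the enclosed parts of these two rays have small images too. In a minimal subcover of $[\omega,\omega']$ by the open bases, consecutive half-circles cross. So $\omega$ is joined to $\omega'$ by a finite sequence of small bridges with ends in $[\omega,\omega']$, and the claim follows.

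Applying the claim repeatedly, we get bridges $B_n$ of size tending to $0$ over nested intervals $[\omega_n,\omega_n']$, with $N(\omega_n)\ne N(\omega_n')$. Let $\omega$ belong to all these intervals. The ray $\omega$ meets $B_n$ in a point $y_n$, and $y_n$ approaches $M$. If this ray landed at $x$, then $f(x_{\omega_n})$ and $f(x_{\omega_n'})$ would converge to $f(x)$, which is not in the closure of the ray. For large $n$ the right-hand side of \eqref{eq:bridge} would be constant along the ray, hence zero. So the ray does not land, and it runs down one of the chosen canals.

The axis of this canal does not converge. Therefore, for each $t$, there is $t'>t$ with $\dist(Q_t,Q_{t'})>0$. It follows that the image of $B_n$ lies in $E_t$ for large $n$, and that each of its two ends stays at bounded depth and approaches a bank. Thus $N(\omega_n')-N(\omega_n)\in\{0,\pm\var(f)\}$, and $\var(f)\ne0$.
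\end{proof}

For $0\le s<t$ let $\Theta(s,t)$ be a continuous argument of $r(t)-r(s)$.

\begin{lemma}\label{lem:sign}
Let $g\colon M\to M$ have no fixed point, and consider a Wada canal.
\begin{itemize}
\item[(a)] $\var(g)\le0$.
\item[(b)] There are $\delta>0$, $T>1$ and an integer $\kappa$ with the following property. If tracks $s,t$ satisfy $T\le s<t$ and $|g(r(t))-r(s)|<\delta$ everywhere, then $|\Theta(s,t)-\theta(r(t))-\kappa|<1/50$ everywhere.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a large $t_0$, let $z:=\ell^+(t_0)$, and let $\gamma$ be the access to $z$. Let $B$ be a small closed disc centred at $z$, and let $\tau$ be the first time with $r(\tau)\in B$. It exists by the Wada property, and $\tau\to\infty$ as $B$ shrinks.

(a) Let $y$ be the first point of the arc $h(\{t_0\}\times[0,1])$ in $B$. Let $\Gamma$ be the Jordan curve which runs from $y$ along $Q_{t_0}$ to $r(t_0)$, along the axis to $r(\tau)$, and along a chord of $B$ back to $y$. For small $B$, the set $h([0,t_0+1]\times[-\frac12,0))$ misses $\Gamma$ and is joined to $\infty$ in its complement. So the outside of $\Gamma$ lies on its right, and its winding numbers are $0$ and $1$.

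Put $x:=g(\ell^-(\tau))$. As $B$ shrinks, $x\to g(z)$, and the winding number of $\Gamma$ about $x$ is $A(x,r(\tau))-A(x,y)+o(1)$. The first term is $\theta(z)+N^-+o(1)$. Since $w(g(z),x;y)=w(g(z),x;r(t_0))=0$, the second term is
$$
A(x,y)=A(g(z),y)+o(1)=\theta(z)+N^++o(1).
$$
Hence $N^--N^+\in\{0,1\}$.

(b) Choose $\delta<d/100$ such that $B(g(z),3\delta)$ misses $\gamma$, and let $T$ be large. For tracks as in the statement, $\Theta(s,t)-\theta(r(t))$ is within $1/50$ of an integer, and this integer is constant. We must show that it is the same for a second pair $s',t'$.

For small $B$, both $t$ and $t'$ take the value $\tau$. Let $s_1,s_2<\tau$ be corresponding values of $s$ and $s'$; then $r(s_1),r(s_2)\in B(g(z),2\delta)$. Close up the arc of the axis between these two points by a straight segment. The resulting curve misses the connected unbounded set $B\cup\gamma$, so it does not wind about $r(\tau)$. Therefore $|\Theta(s_1,\tau)-\Theta(s_2,\tau)|<1/50$, and the two integers agree.
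\end{proof}

\begin{lemma}\label{lem:out}
Let $f$ have no fixed point and let $\var(f)\ne0$. For every track $t$ there are tracks $\alpha<\beta$ such that
$$
f(r(t(\beta)))\approx r(t(\alpha))\quad\text{and}\quad t(\alpha)<t(\beta).
$$
\end{lemma}

\begin{proof}
Put $x^\pm(u):=f(\ell^\pm(t(u)))$. For large $u$ and $0\le s\le u$ consider $w(x^-(u),x^+(u);r(t(s)))$. It is $0$ for $s=0$ and $\var(f)$ for $s=u$. It is defined and locally constant off the set
$$
Z:=\{(u,s):|x^-(u)-r(t(s))|\le10|x^-(u)-x^+(u)|\}.
$$
Lemma~\ref{lem:cross}(c), applied to a sufficiently thin neighbourhood of $Z$, gives a path $(\beta,\alpha)$ with $\alpha<\beta$ and $f(r(t(\beta)))\approx r(t(\alpha))$. Since $r(t(\alpha))$ approaches $M$, the function $\alpha$ is a track. As $f$ has no fixed point, eventually $t(\alpha)\ne t(\beta)$. Now use Lemma~\ref{lem:order} and discard an initial segment.
\end{proof}

\section{Paths which follow a canal}\label{sec:paths}

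In this section $f\colon M\to M$ has no fixed point, and $r$ is the axis of a Wada canal on which $\var(f)\ne0$. We first show that a loop of the axis cannot slide down the canal forever while containing the image of its endpoints. The angle count is in the spirit of Brouwer's lemma on translation arcs. It compares each loop with a later one which overlaps it.

\begin{lemma}\label{lem:next}
Let $a<b<c$ be tracks such that $|r(a)-r(c)|<\varepsilon$ and $|r(b)-r(c)|>4\varepsilon$ everywhere, and let $e\colon[0,\infty)\to(0,\varepsilon]$ be continuous. Then there are tracks $u<u'$ with $u(0)=0$ such that the arc of the axis between the times $b(u')$ and $c(u)$ has diameter less than $e(u)$, and
$$
a(u)<a(u')<c(u)<c(u').
$$
Moreover, $r(a(u'))$ is at distance more than $\varepsilon$ from $r(a(u))$ and from $r(c(u))$.
\end{lemma}

\begin{proof}
Choose a continuous $\psi(u)>u$ with $b(\psi(u))>c(u)$. Applying Lemma~\ref{lem:cross}(c) to the sign of $b(s)-c(u)$ for $u\le s\le\psi(u)$, we obtain tracks $u<u'$ with the stated bound on the diameter. The last assertion follows from the triangle inequality. In particular $a(u)$ and $a(u')$ never coincide, so $a(u)<a(u')$ by Lemma~\ref{lem:order}. The short arc between the times $b(u')$ and $c(u)$ contains neither $r(a(u'))$ nor $r(c(u'))$. Since $a(u')<b(u')<c(u')$, this gives $a(u')<c(u)<c(u')$.
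\end{proof}

\begin{proposition}\label{prop:loop}
There are no tracks $a<b<c$ with $r(a)\approx r(c)$ and $f(r(c))\approx r(b)$.
\end{proposition}

\begin{proof}
Take $\delta<d/100$ and $T$ from Lemma~\ref{lem:sign}(b). Choose $\eta<\delta/10$ so small that, near $r([T,\infty))$, points at distance less than $2\eta$ have $f$-images at distance less than $\delta/10$ and values of $\theta$ differing by less than $1/50$. Call $(a,b,c,z)$ a \emph{loop} if $T\le a<b<c$ are tracks, $z$ is a path, and everywhere
$$
r(a),r(c)\in B(z,\eta),\qquad r(b)\in B(f(z),\eta).
$$
Tracks as in the statement give a loop with $z=r(c)$, once an initial segment is discarded. We show that every loop can be shortened.

For $s_1<s<s_2$ put
$$
\Lambda(s_1,s,s_2):=\Theta(s,s_2)-\Theta(s_1,s).
$$
This is an integer only if $r(s)$ lies on the segment from $r(s_1)$ to $r(s_2)$. If $10|r(s_1)-r(s_2)|<|r(s)-r(s_1)|$, then it is within $1/50$ of an odd multiple of $\frac12$. In particular, along a loop $\Lambda(a,b,c)$ stays within $1/50$ of a constant odd multiple $\mu$ of $\frac12$.

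Apply Lemma~\ref{lem:next} with $\varepsilon=d/5$ and $e\equiv\eta$. Write $a,b,c,z$ for the compositions with $u$, and $a',b',c'$ for the compositions with $u'$. Then $a<a'<c<c'$. Both $f(r(a'))$ and $f(r(c'))$ are within $\delta/5$ of $r(b')$, and $r(b')$ is within $3\eta$ of $r(a)$ and of $r(c)$. So Lemma~\ref{lem:sign}(b) applies to the pairs $a<a'$ and $c<c'$. Since $|r(a')-r(c')|<2\eta$, it yields
$$
|\Lambda(a,a',c)+\Lambda(a',c,c')|=|\Theta(c,c')-\Theta(a,a')|<3/50.
$$
Moving the middle argument from $b'$ to $c$ shows that $\Lambda(a',c,c')$ is within $1/50$ of $\mu$. Hence $\Lambda(a,a',c)$ is within $4/50$ of $-\mu$, and $-\mu\ne\mu$.

Thus the integer part of $\Lambda(a,s,c)$ takes different values at $s=b$ and at $s=a'$. It is locally constant unless $r(s)$ lies on the segment from $r(a)$ to $r(c)$, and this segment is contained in the open disc $B(z,\eta)$. By Lemma~\ref{lem:cross}(c), after a reparametrization fixing $0$, there is a track $s$ strictly between $b$ and $a'$ with $r(s)\in B(z,\eta)$. If $b<s<a'$, then $(a,b,s,z)$ is a loop. If $a'<s<b$, then $(s,b,c,z)$ is a loop.

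In either case the initial interval $[a(0),c(0)]$ is replaced by a subinterval, and the part removed contains $a'(0)$ and one of $a(0),c(0)$. The image of this part under $r$ has diameter more than $d/5$. By uniform continuity of $r$ on the original initial interval, the length removed is bounded below by a positive constant which serves for all subsequent steps. So the shortening cannot be repeated indefinitely, a contradiction.
\end{proof}

\begin{lemma}\label{lem:noin}
If $t$ and $c$ are tracks with $f(r(t))\approx r(c)$, then eventually $c<t$.
\end{lemma}

\begin{proof}
Eventually $c\ne t$, so suppose that $t<c$. By Lemma~\ref{lem:out}, after reparametrizing, there is a track $a<t$ with $r(a)\approx f(r(t))\approx r(c)$. Discard an initial segment and apply Lemma~\ref{lem:next} to $a<t<c$, with a function $e$ tending to $0$. In the notation of the last proof, we get $a<a'<c$ and
$$
r(a')\approx f(r(t'))\approx f(r(c)).
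$$
This contradicts Proposition~\ref{prop:loop}.
\end{proof}

We now come to the central step. If another path in $U$ followed the canal, the two together would enclose a part of $M$ containing one of the banks. The banks return to this part again and again. Using $f$, we shall show that they have no way of entering it.

\begin{proposition}\label{prop:parallel}
Let $T_0\ge1$. There are no path $y$ in $U\setminus E_{T_0}$ and track $t$ such that $y\approx r(t)$.
\end{proposition}

\begin{proof}
Assume that they exist, and put $p:=r(t)$ and $x:=\ell^+(t)$. By Lemma~\ref{lem:out} there are tracks $\alpha(v)<\beta(v)$ with $f(p(\beta))\approx p(\alpha)$. In particular $|p(\alpha)-p(\beta)|>d/2$ for large $v$.

Continue $A$ along the paths $y$ and $p$. For $z\in M$ with $|z-p(u)|>10|y(u)-p(u)|$, let $G(u,z)$ be the integer nearest to
$$
A(z,y(u))-A(z,p(u)).
$$
The function $G$ is locally constant, and
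\begin{equation}\label{eq:G}
G(u,z')-G(u,z)=w(z,z';y(u))-w(z,z';p(u))
\end{equation}
whenever all terms are defined. The integer $G(\alpha,x(\beta))$ is defined and constant for large $v$. After changing $A(\cdot,y)$ by an integer, we may assume that it is $0$.

\smallskip
\textbf{Step 1:} \emph{There are a point $z_0$ on a bank and a positive continuous function $\eta(u)\to0$ such that $G(u,z_0)\ne0$ whenever $u$ is large and $|z_0-p(u)|\ge\eta(u)/2$.}

Fix $t_0>T_0$ with $\diam Q_{t_0}<d/100$. Let $z$ be one of the points $\ell^\pm(t_0)$, and let $\gamma$ be its access. For large $u$, the path $p$ misses $\gamma$. So does $y$, since it approaches $M$ and avoids $E_{T_0}$. The segments $[y(u),p(u)]$ shrink and approach $M$, whereas $\gamma$ comes close to $M$ only near $z$. We can therefore choose $\eta(u)\to0$ such that, for both choices of $z$ and all large $u$, this segment misses $\gamma$ if $|z-p(u)|\ge\eta(u)/2$. We also require that
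$$
\eta\ge100\,(|y-p|+|x-p|).
$$
For two such times $u$ and $u'$, the difference $G(u',z)-G(u,z)$ is the winding number about $z$ of the closed curve formed by the corresponding pieces of $y$ and $p$ and the two segments. This curve misses $\gamma$, so the difference is $0$. Thus $G(u,\ell^\pm(t_0))$ has a constant value $G^\pm$ at all such times.

For large $v$, one of the points $p(\alpha),p(\beta)$ is at distance more than $d/5$ from $Q_{t_0}$. At the corresponding time, \eqref{eq:G} and Lemma~\ref{lem:banks} give $G^+-G^-=0-1$. So one of the points $\ell^\pm(t_0)$ serves as $z_0$.

\smallskip
Now fix $u_0>\beta(0)+1$ so large that Step 1 applies to all $u\ge u_0$, and that the following hold whenever $\beta(v)\ge u_0-1$:
\begin{itemize}
\item[(i)] $|p(\alpha)-p(\beta)|>100(\eta(\alpha)+\eta(\beta))$ and $G(\alpha,x(\beta))=0$;
\item[(ii)] for $q\in\{y(0),p(0)\}$ we have $|q-p(\beta)|>50\eta(\beta)$, and $w(z,z';q)=0$ for all $z,z'\in M\cap B(p(\beta),3\eta(\beta))$.
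\end{itemize}

\smallskip
\textbf{Step 2:} \emph{There is $u_1>u_0+1$ with the following property. Let $(v(\tau),z(\tau))$, $0\le\tau\le1$, be a path in $[0,\infty)\times M$ along which $\beta(v)\ge u_0-1$ and $|z-p(\beta(v))|<3\eta(\beta(v))$. If $\beta(v(0))\le u_0+1$ and $\beta(v(1))\ge u_1$, then $G(\alpha(v),z)=0$ along the path.}

Let $Z$ be the set of pairs $(v,u)$ with $0\le u\le\alpha(v)$ for which $y(u)$ or $p(u)$ is at distance at most $50\eta(\beta(v))$ from $p(\beta(v))$. We claim that for some $u_1$ no connected subset of $Z$ meets both $\{\beta(v)\le u_0+1\}$ and $\{\beta(v)\ge u_1\}$. Otherwise Lemma~\ref{lem:cross}(b) gives a path $(v,u)$, with $v$ a track, along which the distance from $p(\beta)$ to $\{y(u),p(u)\}$ tends to $0$. As $p(\beta)$ approaches $M$, the function $u$ is a track as well, and so $p(u)\approx p(\beta)$. Eventually $u<\alpha<\beta$, and then $t(u)<t(\alpha)<t(\beta)$ by Lemma~\ref{lem:order}. This contradicts Proposition~\ref{prop:loop}.

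Take such a $u_1$ and a path as in the statement. By (i), $G(\alpha(v),z)$ is defined, hence constant. Suppose that it is not $0$, and consider
$$
(\tau,u)\longmapsto w\big(x(\beta(v)),z;y(u)\big)-w\big(x(\beta(v)),z;p(u)\big),\qquad 0\le u\le\alpha(v(\tau)).
$$
This function is defined and locally constant wherever $(v(\tau),u)\notin Z$. It vanishes for $u=0$ by (ii). It does not vanish for $u=\alpha(v)$, by (i) and \eqref{eq:G}. Lemma~\ref{lem:cross}(a) now gives a connected subset of $Z$ reaching from $v(0)$ to $v(1)$, contrary to the choice of $u_1$.

\smallskip
\textbf{Step 3:} \emph{The contradiction.}

Choose $u_2\ge u_1$ such that $\beta(v)\ge u_2$ implies $\alpha(v)>u_0$. By the Wada property, the path $x$ accumulates at $z_0$. Hence, by Step 1 and compactness, there is $s_0\ge u_2$ such that
\begin{equation}\label{eq:top}
G(u,x(s_0))\ne0\quad\text{if }u_0\le u\le u_2\text{ and }|x(s_0)-p(u)|\ge\eta(u).
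\end{equation}
We work in the half-strip $H:=[u_0,\infty)\times[0,s_0]$, with coordinates $(u,s)$. Let $\mathcal N\subset H$ be a locally finite union of closed rectangles with
$$
\{|x(s)-p(u)|\le\eta(u)\}\subset\mathcal N\subset\{|x(s)-p(u)|<2\eta(u)\}.
$$
Then $G(u,x(s))$ is locally constant on $H\setminus\mathcal N$. Call a component of $H\setminus\mathcal N$ \emph{good} if it meets the left side $\{u=u_0\}$ and this function vanishes on it. There are only finitely many good components.

Stop the path $(\alpha,\beta)$ when $\beta$ first equals $s_0$. It starts to the left of $H$ and ends on the top side of $H$. By (i), its last portion inside $H$ lies in a good component. So we may define
$$
u^*:=\inf\{u:(u,s_0)\text{ lies in a good component}\},
$$
and $u^*\ge u_2$ by \eqref{eq:top}. Let $\Omega$ be a good component with $(u^*,s_0)$ in its closure. Let $C$ be the component of $H\setminus\Omega$ which contains $[u_0,u^*]\times\{s_0\}$. Since $H$ is unicoherent and locally connected, the boundary of $C$ in $H$ is connected. It lies in $\mathcal N$ and contains $(u^*,s_0)$. It also meets the left side, because that side meets both $C$ and $\Omega$. Consequently there is a path $(u(\tau),s(\tau))$, $0\le\tau\le1$, in $\mathcal N$ from the left side to $(u^*,s_0)$.

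The difference $\beta(v)-u(\tau)$ is negative for $v=0$ and positive for large $v$. By Lemma~\ref{lem:cross}(a), its zero set contains a continuum joining $\tau=0$ to $\tau=1$. Take a path $(\tau,v)$ very close to this continuum, with endpoints on it at $\tau=0$ and $\tau=1$. Step 2 applies to it with $z=x(s(\tau))$. So $G(u,x(s))$ vanishes along the path
$$
(u,s)=\big(\alpha(v),s(\tau)\big),
$$
and by (i) this path misses $\mathcal N$. At its start $\alpha<\beta=u_0$. At its end $s=s_0$ and $u_0<\alpha<\beta=u^*$. Its last portion inside $H$ therefore lies in a good component which meets the top side to the left of $u^*$. This contradicts the definition of $u^*$.
\end{proof}

\section{Periodic points}\label{sec:periodic}

We can now compute the variation of the second iterate.

\begin{proposition}\label{prop:square}
Let $f\colon M\to M$ be such that $f^2$ has no fixed point. If $\var(f)\ne0$ on a Wada canal, then $\var(f^2)=\var(f)^2$ on this canal.
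\end{proposition}

\begin{proof}
Put $x^\pm(u):=f(\ell^\pm(u))$. Neither $f$ nor $f^2$ has a fixed point. So for large $u$, and for $z\in M$ within a small fixed distance of $x^-(u)$, we can define the locally constant function
$$
\chi(u,z):=w\big(f(x^-(u)),f(z);r(u)\big)-\var(f)\cdot w\big(x^-(u),z;r(u)\big).
$$
We have $\chi(u,x^-(u))=0$ and $\chi(u,x^+(u))=\var(f^2)-\var(f)^2$. Assume that the latter is not $0$.

To each $q\in\C$ we assign a non-empty compact set $P(q)\subset M$ as follows. If $q\notin E_1$, include the points of $M$ nearest to $q$. If $q=h(s,\lambda)$ with $s\ge1$ and $|\lambda|<1$, include $\ell^+(s)$ when $\lambda\ge0$, and $\ell^-(s)$ when $\lambda\le0$. Then $P(q)=\{q\}$ for $q\in M$. Since $\diam Q_s\to0$, the graph of $P$ is closed, and $P(q)$ is uniformly close to $q$ when $q$ is close to $M$.

Let $\sigma(u,\xi):=(1-\xi)x^-(u)+\xi x^+(u)$ for $0\le\xi\le1$ and large $u$. Let $Z$ be the set of those $(u,\xi)$ for which $\chi(u,\cdot)$ is not constant on $P(\sigma(u,\xi))$. This set is closed. Off $Z$ the common value of $\chi$ is a locally constant function, and it differs on the sides $\xi=0$ and $\xi=1$. So $Z$ separates.

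At a point of $Z$, either $\sigma\in U\setminus E_1$, or $\sigma=r(s)$ with $s>2$ and
\begin{equation}\label{eq:jump}
\chi(u,\ell^+(s))\ne\chi(u,\ell^-(s)).
\end{equation}
Thus $Z$ is covered by two disjoint open sets. In the first, $\sigma\in U\setminus(Q_2\cup E_2)$. In the second, $\sigma=h(s,\lambda)$ with $s>2$ and $|\lambda|<\frac12$, and \eqref{eq:jump} holds. By Lemma~\ref{lem:cross}(c), one of them contains a path along which $u$ is a track. Along this path $\sigma\approx f(r(u))$.

\smallskip
\textbf{Case I:} The path lies in the first set. By Lemma~\ref{lem:out}, after reparametrizing, $\sigma\approx r(t)$ for some track $t$. This contradicts Proposition~\ref{prop:parallel}.

\smallskip
\textbf{Case II:} The path lies in the second set. Then $s$ is a track and $r(s)\approx f(r(u))$. By Lemma~\ref{lem:noin}, eventually $s<u$, and so Lemma~\ref{lem:banks} gives
$$
w\big(\ell^-(s),\ell^+(s);r(u)\big)=1.
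$$
Next consider $w\big(f(\ell^-(s)),f(\ell^+(s));r(s')\big)$ for $s\le s'\le u$. At $s'=s$ it equals $\var(f)$. If its value at $s'=u$ were different, then Lemma~\ref{lem:cross}(c) would give, after reparametrizing, a track $s'>s$ with $r(s')\approx f(r(s))$. Lemma~\ref{lem:noin} forbids this. Hence eventually
$$
\chi(u,\ell^+(s))-\chi(u,\ell^-(s))=\var(f)-\var(f)\cdot1=0,
$$
which contradicts \eqref{eq:jump}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $f^2$ has no fixed point. By Proposition~\ref{prop:exist} there is a Wada canal on which $\var(f)\ne0$. By Proposition~\ref{prop:square}, $\var(f^2)>0$ on this canal. This contradicts Lemma~\ref{lem:sign}(a) for $g=f^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homeo}]
Suppose that a homeomorphism $f$ of $M$ has no fixed point; then neither has $f^{-1}$. By Proposition~\ref{prop:exist}, there is a ray which does not land, and both $f$ and $f^{-1}$ have non-zero variation on the canal chosen for it. Lemma~\ref{lem:out} for $f^{-1}$ gives tracks $t<c$ with $f^{-1}(\ell^+(c))\approx\ell^+(t)$. Applying $f$, we get $f(r(t))\approx r(c)$, which contradicts Lemma~\ref{lem:noin}.
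\end{proof}

\begin{remark}
The assumption that $M$ is of Wada type was used only in Proposition~\ref{prop:exist}. The rest of the argument shows, for every non-separating plane continuum, that a fixed point free map with non-zero variation on a single Wada canal has an orbit of period two. To remove the assumption, one would have to treat channels with infinitely many long side branches. The sides of such a channel jump across the mouths of the branches, and the images of these mouths may cross other gaps of $M$. Our proofs of Lemma~\ref{lem:out} and Proposition~\ref{prop:square} break down at this point, and we do not know whether Theorem~\ref{thm:main} holds for all non-separating plane continua.
\end{remark}

\end{document}
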